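\documentclass[10pt]{article}
\usepackage[centering,a4paper,bottom=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\sm}{\setminus}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\title{Snapping elastic hypersurfaces: two-component membranes\\
with creases and without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Helmers introduced a phase field energy for two-phase membranes whose sharp
interface limit allows kinks, and he studied it for plane curves and surfaces
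of revolution. We treat closed hypersurfaces of any dimension without symmetry.
Equi-coercivity and the lower bound hold for arbitrary immersions in a bounded
region. We construct recovery sequences for all limit membranes without
self-contact, in particular for all Lipschitz boundaries, and assume no
regularity of the creases. A membrane of density at most two shows that the
limit formula fails in general and that our density threshold is optimal.
\end{abstract}

\section{Introduction and Result}

A vesicle with two lipid phases is commonly modelled as a closed surface
$\Sigma_+\cup\Sigma_-$ that minimises
\begin{equation}\label{eq:JL}
 \sum_\pm\int_{\Sigma_\pm}k^\pm(H-H_s^\pm)^2+k_G^\pm\mathcal K\,dS
 +\sigma|\partial\Sigma_+|
\end{equation}
for given phase areas \cite{JL}; here $H$ and $\mathcal K$ are the mean and
Gauss curvature. This energy does not force the tangent plane to be continuous
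at the phase boundary. Helmers \cite{H11} proposed an approximation in which the
bending stiffness vanishes together with the phase field. For closed plane
curves he proved $\Gamma$-convergence to an energy that charges
$\sigma+\hat\sigma\theta$ for a kink of angle $\theta$. In \cite{H13} he treated
surfaces of revolution and identified the $\Gamma$-limit on a large class of
them; see also \cite{H15}. These proofs work with a generating curve, on which
the kinks are isolated away from the axis.

Less is known without symmetry. Brazda, Lussardi and Stefanelli \cite{BLS} find
varifold minimisers of \eqref{eq:JL}. Olbermann and R\"oger \cite{OR} prove
compactness and a lower bound for phase fields on varying surfaces, assuming
strict convergence or small Willmore energy, and in \cite{LMO} the surface is
diffuse as well. These models have no energy for kink angles. A main obstacle is
the upper bound, because a crease set of finite measure may be dense in the
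membrane. For the related Blake--Zisserman functional, the upper bound in
\cite{AFM} is obtained under a regularity assumption on the discontinuity sets.

In this paper we remove the symmetry and make no such assumption. Fix $n\ge1$,
$a>0$ and $m\in(-1,1)$. Let $\Phi:\R\to[0,\infty)$ be continuous, vanish exactly
at $\pm1$ and satisfy $\liminf_{|v|\to\infty}\Phi(v)/v^2>0$. Let $W(v,A)$ be a
continuous function of $v\in\R$ and a symmetric matrix $A$, convex in $A$, with
$c|A|^2-C\le W\le C(1+|A|^2)$ for some $c,C>0$. This includes the bending
densities of \cite{H11} and \cite{H13}.

Let $\C_\eps$ consist of the pairs $(M,v)$, where $M$ is a smooth, closed,
oriented, immersed hypersurface of $\R^{n+1}$, possibly disconnected, and
$v:M\to\R$ is Lipschitz, with
\begin{equation}\label{eq:constr}
 |M|=a,\qquad\int_Mv=ma.
\end{equation}
With the unit normal $\nu$ and $A=\nabla\nu$, the approximate energy is
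\begin{equation}\label{eq:Eeps}
 \E_\eps(M,v)=\int_Mv^2W(v,A)+\F_\eps(M),\qquad
 \F_\eps(D)=\int_D\eps|\nabla v|^2+\tfrac1\eps\Phi(v)+\eps|A|^2 .
\end{equation}
We identify $(M,v)$ with the image $V$ of its area measure under $(x,\nu,v)$ in
$\R^{n+1}\times\S^n\times\R$, and write $\pr$ for the projection onto
$\R^{n+1}$. Convergence means weak convergence of these measures, with all
surfaces in one bounded set.

The limit membranes are oriented versions of Mantegazza's curvature varifolds
with boundary \cite{Ma}. Let $\C$ consist of the compactly supported measures $V$
that are concentrated on $\{v=\pm1\}$, are oriented integral $n$-varifolds in
each phase, satisfy \eqref{eq:constr}, and have the following property. There
are a symmetric $A\in L^2(V)$ with $A\nu=0$ and a finite
$\Lambda^2\R^{n+1}$-valued measure $b$ with $\pr_\#b=0$ such that
\begin{equation}\label{eq:stokes}
 \int\nabla^V\phi\wedge\nu\,dV=\int\phi\,db,\qquad
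 \nabla^V\phi:=P\nabla_x\phi+A\nabla_\nu\phi,
\end{equation}
for all $\phi\in C^1_c(\R^{n+1}\times\S^n\times\{\pm1\})$, where
$P=I-\nu\otimes\nu$. The pair $(A,b)$ is unique by Lemma~\ref{lem:rect}. For a
piecewise smooth membrane \eqref{eq:stokes} is Stokes' theorem, and $b$ records
the normal and the phase on either side of the creases. We set
\[
 \sigma_{\pm1}=2\Big|\int_0^{\pm1}\sqrt\Phi\Big|,\qquad
 \hat\sigma=2\sqrt{\Phi(0)},\qquad
 \mathcal B(V)=\sup\sum_j|\pr_\#(f_jb)|(D_j).
\]
As in the theory of metric space valued $BV$ maps \cite{Am}, the supremum runs
over finite Borel partitions $(D_j)$ of $\R^{n+1}$ and smooth $1$-Lipschitz
functions $f_j:\S^n\to\R$. The limit energy is
\begin{equation}\label{eq:E}
 \E(V)=\int W(v,A)\,dV+\sum_{s=\pm1}\sigma_s|b|(\{v=s\})
 +\hat\sigma\mathcal B(V)
\end{equation}
on $\C$, and $\E=\infty$ otherwise.

Let $\mu=\pr_\#V$ and $\Theta^*(x)=\limsup_{r\to0}\mu(B_r(x))/(\omega_nr^n)$.
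We call $V\in\C$ \emph{simple} if $\Theta^*$ is finite everywhere and if, at
$\Ha^{n-1}$-almost every point, $\Theta^*<2$ and no blow-up of $\mu$ is a doubled
half-hyperplane (a cusp). Thus a simple membrane touches itself at most in an
$\Ha^{n-1}$-null set. Lemma~\ref{lem:wedge} shows that every $V\in\C$ given by
the boundary of a Lipschitz domain is simple. It also shows that for simple $V$
\begin{equation}\label{eq:explicit}
 \E(V)=\int W(v,A)\,dV+\int_Jc\,d\Ha^{n-1},\qquad
 c=\sigma_{v_1}+\sigma_{v_2}+\hat\sigma\theta .
\end{equation}
Here $J$ is the rectifiable set of creases and interfaces, $v_1,v_2$ are the
phases on its two sides, and $\theta$ is the angle between the two normals.

\begin{theorem}\label{thm}
\begin{enumerate}
\item[(i)] Every sequence $V_\eps\in\C_\eps$ in a bounded region with bounded
 energy has a subsequence that converges to some $V\in\C$.
\item[(ii)] If $V_\eps\in\C_\eps$ converges to $V$, then
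 $\liminf_{\eps\to0}\E_\eps(V_\eps)\ge\E(V)$.
\item[(iii)] For every simple $V$ there are $V_\eps\in\C_\eps$ with $V_\eps\to V$
 and $\E_\eps(V_\eps)\to\E(V)$. They are embedded if $V$ is the boundary of a
 set, oriented by the outer normal.
\item[(iv)] For $n=2$ there is $V\in\C$ with $b=0$, bounded $A$, no cusps and
 $\Theta^*\le2$ everywhere such that $\liminf_{\eps\to0}\E_\eps(V_\eps)>\E(V)$
 for every sequence $V_\eps\to V$.
\end{enumerate}
\end{theorem}

Some remarks precede the proof. First, (i)--(iii) identify the $\Gamma$-limit at
every Lipschitz boundary with any measurable distribution of the phases. They
also show that a limit of almost minimisers has energy at most that of any simple
membrane. For connected surfaces and $n\le2$, the bounded region in (i) is
automatic after a translation, since $\int|A|$ is bounded and, for $n=2$,
controls the diameter \cite{To}.

Second, one would like (iii) to hold on all of $\C$. Part (iv) disproves this and
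shows that $\Theta^*<2$ cannot be weakened to $\Theta^*\le2$. The obstruction is
topological and recalls the relaxed energy of harmonic maps \cite{BBC}. We do not
determine the $\Gamma$-limit at membranes that are not simple; in particular,
cusps remain open. For $n=1$ the parametrised setting of \cite{H11} does cover
cusps and overlaps, so our gain lies in $n\ge2$. Our recovery sequences need not
preserve the topology.

Finally, the enclosed volume can be prescribed as well whenever its first
variation is independent of those of the two phase areas. This holds, for
instance, if $v_1\ne v_2$ and $\theta>0$ on a part of $J$ of positive measure.

\section{Proof of Theorem \ref{thm}}

We prove equi-coercivity and the lower bound, describe the limit membranes, and
then turn to the upper bound and the counterexample. Balls are closed unless
stated otherwise. Besides standard material from \cite{AFP,Si}, we use the
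following results.
\begin{enumerate}
\item[(A)] Integral varifolds with locally bounded mass and first variation
 subconverge to an integral varifold \cite{Al}. The same holds for oriented
 integral varifolds if the boundaries of the associated currents also have
 locally bounded mass \cite[Theorem 3.1]{Hu}.
\item[(B)] If $V_j\to V$ and $\|A_j\|_{L^2(V_j)}$ is bounded, then
 $A_jV_j\rightharpoonup AV$ along a subsequence, with $A\in L^2(V)$. Integrals
 of continuous non-negative integrands that are convex and superlinear in $A$
 are lower semicontinuous under this convergence \cite[Theorem 4.4.2]{Hu}.
\item[(C)] An integer rectifiable current whose boundary has finite mass has an
 integer rectifiable boundary \cite[Theorem 30.3]{Si}.
\end{enumerate}

\subsection{Equi-coercivity}

Let $(M_\eps,v_\eps)$ be as in (i). Since $v^2\le C(1+\Phi(v))$, both
$\F_\eps(M_\eps)$ and $\int v_\eps^2|A_\eps|^2$ are bounded for small $\eps$.
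Hence $\{||v_\eps|-1|>\delta\}$ has area $O(\eps)$ for each $\delta>0$, and
$\int_{\{|v_\eps|\ge2\}}v_\eps^2=O(\eps)$. A subsequence therefore converges to a
measure $V$ on $\{v=\pm1\}$ that satisfies \eqref{eq:constr}.

For $0<\delta\le1/2$, Young's inequality gives, as in \cite{MM,H11},
\begin{equation}\label{eq:young}
 \F_\eps(D)\ge\int_D2\sqrt{\Phi(v_\eps)}|\nabla v_\eps|,\qquad
 \F_\eps(\{|v_\eps|\le\delta\})\ge
 2\min_{[-\delta,\delta]}\sqrt\Phi\int_{\{|v_\eps|\le\delta\}}|A_\eps| .
\end{equation}
By the coarea formula there are $t_\eps\in(1/2,3/4)$ for which the sets
$\{\pm v_\eps>t_\eps\}$ have bounded perimeter in $M_\eps$. By (A), both phases
of $V$ are oriented integral varifolds. Applying (B) on $\{1/2<|v_\eps|<2\}$, we
find a symmetric $A\in L^2(V)$ with $A\nu=0$ and
\begin{equation}\label{eq:bulk}
 \int W(v,A)\,dV\le\liminf_{\eps\to0}\int_{M_\eps}v_\eps^2W(v_\eps,A_\eps).
\end{equation}
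By H\"older's inequality, $1_{\{|v|>\delta\}}A_\eps V_\eps\rightharpoonup AV$ for
every $\delta\in(0,1/2]$.

Every Lipschitz function $\psi$ on $M_\eps$ satisfies
\begin{equation}\label{eq:closed}
 \int_{M_\eps}\nabla\psi\wedge\nu_\eps=0 .
\end{equation}
Take $\psi=g(v_\eps)\phi(x,\nu_\eps)$, where $g=0$ on $(-\infty,\delta]$ and
$g(v)=2\int_\delta^{\min(v,1)}\sqrt\Phi$ for $v>\delta$. The terms in which $\phi$
is differentiated converge to $g(1)\int_{\{v=1\}}\nabla^V\phi\wedge\nu\,dV$, and
the remaining term is controlled by \eqref{eq:young}. Arguing likewise for the
other phase, we obtain \eqref{eq:stokes} with
\begin{equation}\label{eq:line}
 2\Big|\int_{s\delta}^s\sqrt\Phi\Big|\;|b|(\{v=s\})
 \le\liminf_{\eps\to0}\F_\eps(\{sv_\eps>\delta\}),\qquad s=\pm1 .
\end{equation}
The choice $\psi=\chi(x)$ yields $\pr_\#b=0$. Thus $V\in\C$.

\subsection{Lower bound inequality}

We may pass to a subsequence that attains the lower limit and has bounded energy.
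Fix $\delta$, and let $\alpha$ be a subsequential limit of the measures
$\pr_\#(1_{\{|v|\le\delta\}}|A_\eps|V_\eps)$. If $f$ is smooth and $1$-Lipschitz
on $\S^n$, then \eqref{eq:closed} for $\psi=\chi(x)f(\nu_\eps)$ and
\eqref{eq:stokes} give
\[
 \int\chi f\,db=-\lim_{\eps\to0}\int_{\{|v_\eps|\le\delta\}}
 \chi\,A_\eps\nabla f\wedge\nu_\eps .
\]
Hence $|\pr_\#(fb)|\le\alpha$ for all such $f$, and so
$\mathcal B(V)\le\alpha(\R^{n+1})$. This bound, \eqref{eq:young} and
\eqref{eq:line} use the energy $\F_\eps$ on three disjoint sets. Adding them to
\eqref{eq:bulk} and letting $\delta\to0$ proves (ii).

\subsection{The limit membranes}

For $V\in\C$ we write $\beta=\pr_\#|b|$ and $\lambda=\beta+\pr_\#(|A|V)$. Testing
\eqref{eq:stokes} with $\phi\nu_j$ and contracting, we get
\begin{equation}\label{eq:firstvar}
 \int\nabla^V\phi-\phi H\nu\,dV=\int\phi\,d(b\nu),\qquad H=\operatorname{tr}A,
\end{equation}
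where $b$ is read as an antisymmetric matrix. So $C\lambda$ bounds the first
variation of each phase, and also the boundary of its current. The next lemma is
the oriented analogue of the boundary rectifiability theorem in \cite{Ma}.

\begin{lemma}\label{lem:rect}
We have $\beta=\vartheta\Ha^{n-1}\res J$, where $J$ is countably
$(n-1)$-rectifiable and $\vartheta>0$. The pair $(A,b)$ is determined by $V$.
\end{lemma}

\begin{proof}
Fix a phase $s$ and a unit vector $e$. Let $T_t$ be the integer rectifiable
current of the restriction of $V$ to $X_t=\{v=s,\ \nu\cdot e>t\}$. Disintegrating
$|A|V$ with respect to $\nu\cdot e$, we find for almost every $t$ that
$\delta^{-1}|A|V\res\{t<\nu\cdot e<t+\delta\}$ converges as $\delta\to0$ to a
measure $m_t$ on $\{\nu\cdot e=t\}$, and $\int m_t\,dt\le|A|V$. Test
\eqref{eq:stokes} with $\chi(x)$ times approximations of $1_{X_t}$. This shows
that $\partial T_t$ differs from $\pr_\#(b\res X_t)$, up to the usual
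identification, by a measure bounded by $C\pr_\#m_t$.

For almost every $t$, the measure $\pr_\#m_t$ vanishes on a fixed $\mu$-null set
that carries the singular part of $\beta$. It is also concentrated on the points
whose normal satisfies $|\nu\cdot e|=|t|$, and these form a $\mu$-null set for
all but countably many $t$. Thus $\pr_\#m_t\perp\beta$, and so
$|\pr_\#(b\res X_t)|\le\|\partial T_t\|$. The right-hand side is rectifiable
by (C).

Now let $e$, and for each $e$ the admissible $t$, run through countable dense
sets. By the Cram\'er--Wold theorem, a measure on $\S^n\times\{\pm1\}$ that
vanishes on all these caps is zero. Disintegrating $b$ over $\beta$, we see that
$\beta$ is absolutely continuous with respect to a countable sum of rectifiable
measures. This is the first claim.

In particular $\beta\perp\mu$. The singular and absolutely continuous parts in
\eqref{eq:stokes} are therefore separately determined by $V$. Over almost every
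point $V$ has finitely many atoms, at which $\nabla_\nu\phi$ can be prescribed
freely, so $A$ is determined too.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $O$ be an open ball and $L=\emptyset$, or let $O=\R^{n+1}$ and let $L$ be
empty or an $(n-1)$-plane. Let $V_j$ be rescaled elements of $\C$ with $\mu_j$ and
$\beta_j$ locally bounded in $O$. Suppose that $|A_j|V_j\to0$ in $O$ and
$\beta_j\to0$ in $O\sm L$. Then a subsequence converges in $O$ to a locally finite
sum of oriented hyperplanes and half-hyperplanes with edge $L$, each of constant
phase.
\end{lemma}

\begin{proof}
By (A) there is an integral limit $V_0$. It satisfies \eqref{eq:stokes} in
$O\sm L$ with $A=0$ and $b=0$. Use the test functions $\chi(x)g(\nu,x\cdot\nu,v)$,
noting that $\nabla^{V_0}g=0$, and disintegrate $V_0$ over the oriented affine
tangent plane $\Pi$ and the phase. Almost every piece has vanishing tangential
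derivative, so it is a constant multiple of $\Ha^n$ on each component of
$\Pi\cap O\sm L$. Only countably many hyperplanes meet a set of $\sigma$-finite
$\Ha^n$-measure in positive measure. Hence $V_0$ is a countable sum of such
pieces. The coefficients are integers, and the mass bound makes the sum locally
finite.
\end{proof}

\begin{lemma}\label{lem:wedge}
Let $V$ be simple. At $\Ha^{n-1}$-almost every $x\notin J$ we have
$\lambda(B_r(x))=o(r^{n-1})$ and $\Theta^*(x)\le1$. At almost every $x\in J$ the
blow-ups of $V$ converge to a \emph{wedge}: two half-hyperplanes with a common
edge that bound a set, with data $(\nu_1,v_1)\ne(\nu_2,v_2)$ and
$\theta=\dist_{\S^n}(\nu_1,\nu_2)<\pi$. Moreover $\vartheta=2$, and
\eqref{eq:explicit} holds. Every $V\in\C$ given by a Lipschitz boundary is simple.
\end{lemma}

\begin{proof}
The measure $\pr_\#(|A|V)$ vanishes on sets of $\sigma$-finite
$\Ha^{n-1}$-measure, so its $(n-1)$-density is zero $\Ha^{n-1}$-almost everywhere.
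The same is true of $\beta$ outside $J$. At almost every $x\in J$, the blow-ups of
$b$ converge to a non-zero product $b_0$ of $\Ha^{n-1}\res L_x$ and a measure on
$\S^n\times\{\pm1\}$, where $L_x$ is the tangent plane of $J$.

Thus Lemma~\ref{lem:flat} describes all blow-ups at almost every point with
$\Theta^*<\infty$. If $\Theta^*<2$, comparing masses in large balls shows that a
blow-up contains at most three half-hyperplanes, a hyperplane counting as two.
Outside $J$ this gives $\Theta^*\le1$.

On $J$, a half-hyperplane with conormal $c_i$ contributes
$c_i\wedge\nu_i=\pm\xi$ to $b_0$, where $\xi$ is a unit $2$-vector spanning
$L_x^\perp$. Since $\pr_\#b_0=0\ne b_0$, there are exactly two of them, and
\[
 b=\xi\,(\delta_{(\nu_1,v_1)}-\delta_{(\nu_2,v_2)})\,\Ha^{n-1}\res J .
\]
This determines the half-hyperplanes, so the blow-up is unique. The case
$\theta=\pi$ is a cusp. Formula \eqref{eq:explicit} follows from
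$\sup_f|f(\nu_1)-f(\nu_2)|=\theta$.

For a Lipschitz graph in direction $e$, the density $\Theta^*$ is finite,
$\nu\cdot e$ is bounded away from zero, and $|\nu\cdot e|\mu$ projects to Lebesgue
measure on $e^\perp$. These properties pass to blow-ups. At almost every point a
blow-up is therefore one hyperplane or two distinct half-hyperplanes.
\end{proof}

\subsection{Upper bound inequality}

Let $V$ be simple. It has multiplicity one and its current is a cycle, so
$\nu\mu=-Dw$ for a compactly supported $w\in BV(\R^{n+1};\mathbb Z)$. Thus $\mu$
is the sum of the mutually singular perimeter measures of the sets $\{w\ge k\}$.
At almost every $y\in J$, exactly one of these sets blows up to the wedge. By
lower semicontinuity of the perimeter, the blow-ups of the other perimeter
measures vanish there.

Fix $k$ and set $\Omega=\{w\ge k\}$. Let $V'$ and $\mu'$ be the restrictions of
$V$ and $\mu$ to $\partial^*\Omega$, and let $J'\subset J$ be the set where
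$\Omega$ blows up to the wedge. Ignoring \eqref{eq:constr} for now, we construct
embedded $V_\eps\to V'$ with $|v_\eps|\le1$ and
\begin{equation}\label{eq:goal}
 \limsup_{\eps\to0}\E_\eps(V_\eps)\le\E':=\int W\,dV'+\int_{J'}c\,d\Ha^{n-1}.
\end{equation}
Taking disjoint unions over $|k|\le N$ and a diagonal sequence as $N\to\infty$
then recovers $V$. If $V$ bounds a set, there is only one level.

The surface will be the zero set of a function glued from local models, in the
manner of Whitney, at a scale $h$ proportional to $\eps$. Where no model is
available we remove cubes from $\Omega$; their flat faces cost almost no bending
energy. The distinction between good and bad cells is familiar from density
theorems in fracture mechanics, see \cite{Ch}.

\subsubsection{Regular balls}

Fix $R=R(n)\ge10$ such that every hyperplane meeting $B_6(0)$ has area greater
than $\frac34\omega_nR^n$ in $B_R(0)$. Given $\eta>0$, call $B_r(y)$
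\emph{regular} if
\[
 \mu(B_r(y))<\tfrac32\omega_nr^n\qquad\text{and}\qquad
 \lambda(B_r(y))<\eta r^{n-1}.
\]

\begin{lemma}\label{lem:poly}
Given $c_1,\tau>0$, there is $C_1$ such that the following holds for all
sufficiently small $\eta$, with constants depending only on $n,c_1,\tau$. Let
$B_{Rh}(z)$ be regular. Then $\mu(B_h(z))<\frac32\omega_nh^n$.

Suppose also that $\mu'(B_{2h}(z))\ge c_1h^n$, that $S$ is a symmetric matrix with
$h|S|\le\eta$, and that $e>0$ satisfies $\int_{B_{Rh}(z)}|A-S|\,d\mu\le eh^n$.
Then there are a sign $s$ and a polynomial $F$ with $D^2F=S$ such that
\begin{equation}\label{eq:plane}
 \big||\nabla F|-1\big|\le\tau\ \text{ in }B_{4h}(z),\qquad
 |B_{4h}(z)\cap(\Omega\triangle\{F<0\})|\le\tau h^{n+1}.
\end{equation}
Moreover, in $B_{4h}(z)$ outside a set of $\mu$-measure at most $\tau h^n$,
\begin{equation}\label{eq:jet}
 v=s,\qquad h^{-2}|F|+h^{-1}|\nabla F-\nu|+|A-S|\le C_1e .
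\end{equation}
\end{lemma}

\begin{proof}
Scale to $z=0$, $h=1$, and suppose that the claim fails for membranes $V_j$ with
$\eta=1/j$ and $C_1=j$. By Lemma~\ref{lem:flat} and the choice of $R$, a
subsequence converges in $B_6$ to zero or to a single hyperplane $\Pi$ with phase
$s$. This gives the first assertion.

Under the additional assumptions, $\Pi$ meets $B_2$. One level set of $w_j$
converges to the half-space bounded by $\Pi$, and by lower semicontinuity it
carries asymptotically all of $\mu_j$ in $B_5$. Since $\mu_j'(B_2)\ge c_1$, this
level set is $\Omega_j$. Consider
\[
 g_1=\nu-S_jx,\qquad g_2=\nu\cdot x-\tfrac12S_jx\cdot x .
\]
Their derivatives along $V_j$ are $P(A_j-S_j)$ and $P(A_j-S_j)x$. Let $g$ be one
of their components, and let $\bar g$ be a median of $g$ for $\mu_j\res B_4$.

The function $t\mapsto\int_{B_6\cap\{g<t\}}|\nabla^{V_j}g|\,d\mu_j$ is monotone
and bounded by $Ce_j$. So it has derivative at most $Cj^{-1/2}$ at some
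$t\in(\bar g,\bar g+\sqrt j\,e_j)$. By \eqref{eq:firstvar}, the first variation of
$V_j\res\{g>t\}$ tends to zero in the interior of $B_6$. By (A) and the constancy
theorem, any limit of these varifolds is $0$ or $\Pi$. It has at most half the
mass of $\Pi$ in $B_4$, so it is $0$. The same argument applies below the median.
Hence $|g-\bar g|\le\sqrt j\,e_j$ in $B_4$ outside a set of vanishing measure.

Put $F=\bar g_1\cdot x+\frac12S_jx\cdot x-\bar g_2$. Then
\[
 \nabla F-\nu=\bar g_1-g_1,\qquad F=g_2-\bar g_2+(\bar g_1-g_1)\cdot x .
\]
With Chebyshev's inequality for $|A_j-S_j|$, this proves \eqref{eq:jet} for large
$j$. The medians converge, so $F$ tends to the signed distance from $\Pi$, and
\eqref{eq:plane} holds as well. This is a contradiction.
\end{proof}

We now fix $c_1$, then $\tau<c_1/3$, then $\eta$, all small depending only on $n$.
By the relative isoperimetric inequality we can arrange the following.
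\begin{enumerate}
\item[(P1)] If \eqref{eq:plane} holds, $x\in B_h(z)$ and $|F(x)|\le h/2$, then
 $\mu'(B_h(x))\ge c_1h^n$.
\item[(P2)] In a ball of $\mu'$-measure less than $c_1h^n$, either $\Omega$ or its
 complement has volume less than $\frac14|B_{h/4}|$. We call the other one
 \emph{dominant}.
\end{enumerate}

\subsubsection{Covering the irregular part}

By the theorems of Lusin and Egorov there are compact sets $K\subset J$, with
$\beta(\R^{n+1}\sm K)$ arbitrarily small, that have the following properties. The
sets $K'=K\cap J'$ and $K\sm J'$ are compact. The wedges and their edges depend
continuously on $y\in K$. The blow-ups of $V$, $\mu'$, $\Omega$ and $\lambda$
converge uniformly on $K$, those of $\lambda$ to $2\Ha^{n-1}$ on the edge. We
write $d=\dist(\cdot,K)$ and $\Lambda=R+20\sqrt{n+1}$. The points of the lattice
$(n+1)^{-1/2}h\mathbb Z^{n+1}$ are called \emph{nodes}.

\begin{lemma}\label{lem:cover}
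For every $\kappa>0$ there are such a set $K$ and constants $r_1,T_1>0$ with the
following property. For all small $h$ there are finitely many balls
$B_{r_i}(x_i)$ with $Rh\le r_i\le1$, $\Lambda r_i\le d(x_i)/2$ and
\begin{equation}\label{eq:cost}
 \sum_i\Big(r_i^{n-1}+\frac{\mu(B_{\Lambda r_i}(x_i))}{r_i}\Big)\le\kappa ,
\end{equation}
such that $B_{Rh}(z)$ is regular for every node $z\notin\bigcup_iB_{5r_i}(x_i)$
with $d(z)\ge T_1h$. If $d(x_i)<r_1$, then
$\lambda(B_{r_i}(x_i))\ge\eta r_i^{n-1}$.
\end{lemma}

\begin{proof}
Let $r_0\le1$. Call $B_s(y)$ a \emph{stopping ball} if $s\le r_0$,
$\Lambda s\le d(y)/2$,
\[
 \lambda(B_s(y))\ge\eta s^{n-1}\quad\text{and}\quad
 \mu(B_{\Lambda s}(y))\le3\omega_n(\Lambda s)^n .
\]
Stopping balls miss $K$. For a finite disjoint family with
$\Sigma=\sum s_i^{n-1}$, H\"older's inequality gives
$\eta\Sigma\le\beta(\R^{n+1}\sm K)+C\|A\|_{L^2}(r_0\Sigma)^{1/2}$. We choose $K$
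and $r_0$ so that every such family contributes at most $\kappa/2$ to
\eqref{eq:cost}.

Call $r\le\min(r_0,d(y)/2)$ a \emph{starting radius} at $y$ if $B_s(y)$ is regular
for all $s\in[r/\Lambda,r]$. Suppose that such an $r$ satisfies $r/\Lambda\ge Rh$
and that $B_{Rh}(y)$ is not regular. Choose an irregular radius
$s\in[Rh,r/\Lambda]$ greater than half the supremum of all such radii. Then
$B_{Rs}(y)$ and $B_{\Lambda s}(y)$ are regular. By the first assertion of
Lemma~\ref{lem:poly}, $B_s(y)$ can only violate the condition on $\lambda$, so it
is a stopping ball. It therefore suffices to provide starting radii or suitable
balls everywhere.

Let $0<d(y)\le r_1$ with $r_1$ small, and compare $V$ with the wedge at a nearest
point of $K$. If $y$ lies within $d(y)/(4\Lambda)$ of the edge, then
$B_{d(y)/(2\Lambda)}(y)$ is a stopping ball. Otherwise there is $c_K>0$, depending
on $\max_K\theta<\pi$, such that $B_{2c_Kd(y)}(y)$ misses the edge and meets at
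most one half-hyperplane. Then $c_Kd(y)$ is a starting radius. This settles the
nodes with $T_1h\le d\le r_1$ if $T_1$ is large.

In $\{d\ge r_1\}$ only a compact part is relevant. By Lemma~\ref{lem:wedge}, almost
every point of it outside $J$ has a neighbourhood with a common starting radius,
and almost every point in $J$ is the centre of a stopping ball. The remaining
$\Ha^{n-1}$-null set is the union over $j$ of its subsets on which
$\mu(B_r(x))\le jr^n$ for all $r\le1/j$. Covering each of these separately, we
cover it by small open balls, centred on it, that contribute at most $\kappa/2$
to \eqref{eq:cost}. We take a finite subcover, which is independent of $h$.

Finally, Vitali's lemma selects a disjoint subfamily of the finitely many stopping
balls used, whose five-fold enlargements cover all of them.
\end{proof}

\subsubsection{The surface}

Let $\gamma\in(0,1)$. Choose a continuous, compactly supported field $S$ of
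symmetric matrices with $\int|A-S|^2d\mu\le\gamma^2$. Choose $T_0$ and $C^1$
profiles $p_{\pm1}:[0,\infty)\to[-1,1]$ with $p_s(0)=0$, $p_s=s$ on
$[T_0,\infty)$ and $\int_0^\infty G_s<\sigma_s+\gamma$, where
$G_s=p_s'^2+\Phi(p_s)$. Put $\rho=\eps/\sqrt{\Phi(0)}$ and $h=\delta\eps$, where
$\delta\le\gamma$ is so small that $10Rh\le\rho$ and
\begin{equation}\label{eq:profile}
 \int_0^\infty\max\{G_s(u'):(u-4R\delta)^+\le u'\le u\}\,du\le\sigma_s+\gamma .
\end{equation}
Now apply Lemma~\ref{lem:cover} with a small $\kappa$. Below, $C$ is independent
of $\gamma$, $\kappa$ and $\eps$, while $C_\gamma$ is independent of $\kappa$ and
$\eps$. The symbols $o$ and $O$ refer to $\eps\to0$ with all else fixed.

\emph{Rounded wedges.} For $y\in K'$ we round the cross-section of the wedge at
$y$, following the optimal arc of \cite{H11}. We replace its corner by a symmetric
arc of length $\theta\rho+2h$ whose curvature is
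$\rho^{-1}1_{[-\theta\rho/2,\theta\rho/2]}$ mollified at scale $h$. The arc joins
the two rays at a distance $t_y$ from the corner and stays within that distance;
$t_y/\eps$ is a continuous function of $\theta$. The rounded curve is convex, has
curvature at most $1/\rho$ and turns by less than $\pi$, so it has reach at least
$\rho$. Let $D_y$ be the signed distance from the rounded wedge, negative on the
side of $\Omega$. Fix $T\ge4$ with $T\eps\ge T_1h$ and
$T\eps/2\ge\max_{K'}t_y+4Rh+T_0\eps$.

\emph{Cubes.} Take a translate of the dyadic grid. For each $i$ select the closed
cubes of side length in $[4r_i,8r_i)$ that meet $B_{5r_i}(x_i)$. Together with
their $2Rh$-neighbourhoods they lie in $B_{\Lambda r_i}(x_i)$. Let $U$ be the union
of all selected cubes. Averaging over the translation and using \eqref{eq:cost},
we may assume that
\begin{equation}\label{eq:shift}
 \mu(\{\dist(\cdot,\partial U)\le2Rh\})\le C\kappa h .
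\end{equation}

\emph{Bad nodes.} Let $y(z)$ be a point of $K$ nearest to $z$, and put
$\eta_\eps=\eps+\lambda(\{0<d\le10T\eps\})^{1/2}=o(1)$. A node $z$ is \emph{bad} in
each of the following cases:
\begin{itemize}
\item $B_{Rh}(z)$ meets $\partial U$, and either $\mu(B_{Rh}(z))\ge c_1h^n$ or $z$
 lies within $R\sqrt{n+1}\,h$ of an $(n-1)$-dimensional face of a selected cube;
\item $d(z)\le2T\eps$ and
 $\lambda(B_{10T\eps}(y(z))\sm K)>\eta_\eps\eps^{n-1}$.
\end{itemize}
By \eqref{eq:cost}, \eqref{eq:shift} and bounded overlap, the number of bad nodes
is
\begin{equation}\label{eq:count}
 N\le(C\kappa+o(1))h^{1-n}.
\end{equation}
If $d(z)\le2T\eps$ and $B_{Rh}(z)$ meets $U$, then $z\in B_{\Lambda r_i}(x_i)$ for
some $i$ with $d(x_i)\le4T\eps$. The ball $B_{r_i}(x_i)$ then lies in
$B_{10T\eps}(y(z))\sm K$ and has $\lambda$-measure at least $\eta(Rh)^{n-1}$. So
$z$ is bad for small $\eps$.

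Now let $z$ be a node with $d(z)\le2T\eps$ that is not bad, and magnify
$B_{5T\eps}(z)$ by $1/\eps$. The following statements hold there up to errors that
vanish uniformly as $\eps\to0$. The set $K$ lies on the edge of the wedge at
$y(z)$, because $\beta$ has uniformly positive density on $K$. The measure
$\Ha^{n-1}\res K$ is the surface measure of that edge, because $z$ is not bad. By
continuity, the wedges at all points of $K$ in this ball coincide. We refer to
these facts as $(*)$. In particular, on $B_{2T\eps}(z)$ the function $d$ is the
distance from the edge up to $o(\eps)$.

\emph{Local models.} We assign a function $F_z$ on $B_h(z)$ to every node, using
the first rule that applies.
\begin{enumerate}
\item If $z$ is bad, or is an \emph{inner} node, meaning
 $B_{Rh}(z)\subset\operatorname{int}U$, then $F_z=h$.
\item If $B_{Rh}(z)$ meets $\partial U$, then $z$ is a \emph{face} node. Since
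 dyadic grids are nested and all sides exceed $2Rh$, the set $U$ coincides with a
 half-space in this ball. If $\Omega$ is dominant in the ball, $F_z$ is the signed
 distance from the bounding hyperplane, positive in $U$. Otherwise $F_z=h$.
\item If $y(z)\in K'$ and $d(z)\le t_{y(z)}+3Rh$, then $z$ is a \emph{crease}
 node. We put $F_z=D_{y(z)}$ if $|D_{y(z)}(z)|\le2h$, and
 $F_z=h\operatorname{sign}D_{y(z)}(z)$ otherwise.
\item If $\mu'(B_{2h}(z))<c_1h^n$, then $z$ is \emph{void}. We put $F_z=-h$ if
 $\Omega$ is dominant in $B_{2h}(z)$, and $F_z=h$ otherwise.
\item All other nodes are \emph{sheet} nodes. Here $F_z$ and a sign $s_z$ are given
 by Lemma~\ref{lem:poly}, with the matrix $S(z)$ and
 $e_z=h+h^{-n}\int_{B_{Rh}(z)}|A-S(z)|\,d\mu$.
\end{enumerate}
In the last case $B_{Rh}(z)$ is indeed regular. For $d(z)\ge T\eps$ this follows
from Lemma~\ref{lem:cover}. Within $T\eps$ of $K\sm K'$ there are no sheet nodes,
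as the blow-ups of $\mu'$ vanish there. Near $K'$, $(*)$ shows that $B_{2Rh}(z)$
avoids the curved part of the rounded wedge. By the bound on the reach it meets at
most one half-hyperplane, and $\lambda(B_{Rh}(z))=o(h^{n-1})$. Note also that
$he_z\le C\eta$ for small $h$.

Let $(\phi_z)$ be a smooth partition of unity with $\phi_z$ supported in the
interior of $B_h(z)$ and $|D^j\phi_z|\le Ch^{-j}$ for $j\le2$. Set
$F=\sum_z\phi_zF_z$, so that $|D^jF|\le Ch^{1-j}$ for $j\le2$. Call $z$
\emph{active} at $x$ if $x\in B_h(z)$.

\begin{lemma}\label{lem:glue}
Let $\eps$ be small, and suppose that no bad node is active at $x$.
\begin{enumerate}
\item[(a)] We have $|F(x)|\ge h/8$ or $|\nabla F(x)|\ge1/2$.
\item[(b)] Suppose that $F(x)=0$ and that no crease node is active. Then either
 all active nodes are face nodes with the same affine $F_z$, or all are sheet nodes
 with the same sign $s_z$. In the second case the second fundamental form
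 $A_\eps$ of $\{F=0\}$ satisfies
 \begin{equation}\label{eq:curv}
  |A_\eps(x)-S(x)|\le C\bar e+o(1),\qquad
  \bar e=\max\{e_z:z\text{ active}\}.
 \end{equation}
\item[(c)] Suppose that $y\in K'$ and $|x-y|\le T\eps$. If $|D_y(x)|\le h/4$, then
 $D^j(F-D_y)(x)=o(\eps^{1-j})$ for $j\le2$. Otherwise $|F(x)|\ge h/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let all active nodes be sheet nodes, and let $z,z'$ be two of them. Since
$\mu(B_{2h}(z))>2\tau h^n$, there is $x'\in B_{2h}(z)$ at which \eqref{eq:jet}
holds for both. Hence $s_z=s_{z'}$, and
$|D^j(F_z-F_{z'})|\le C\bar eh^{2-j}$ on $B_{4h}(z)$ for $j\le2$. The same bound
follows for $F-F_z$ at $x$. As $h\bar e\le C\eta$, \eqref{eq:plane} gives
$|\nabla F(x)|\ge1/2$. Moreover
\[
 |D^2F(x)-A(x')|\le C\bar e,\qquad
 |\nabla F(x)-\nu(x')|\le Ch(\bar e+|S(z)|).
\]
Now $A_\eps$ is the tangential part of $D^2F/|\nabla F|$, and $A(x')$ is tangential
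for $\nu(x')$. This yields \eqref{eq:curv}.

Next let all active nodes be void or sheet nodes, with at least one void. By (P1),
$|F_z(x)|>h/2$ for each of them. By (P2) and \eqref{eq:plane}, all these values
are negative if $\Omega$ fills most of $B_{h/4}(x)$, and all are positive
otherwise. So $|F(x)|\ge h/2$.

If an inner or a face node is active, then all active nodes are inner, face or void
nodes. If some active face node has $|F_z(x)|<h$, then $x$ is within $h$ of
$\partial U$, and all active nodes are face nodes with the same $F_z$. Otherwise
all values have modulus at least $h$. They are negative exactly if $x\notin U$ and
$\Omega$ fills most of $B_{h/4}(x)$. This proves (b), and it proves (a) when no
crease node is active.

For (c) we use $(*)$. The models of active crease nodes agree with $D_y$ up to the
stated error, unless they are constants, which have the sign of $D_y$. An active
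sheet node has $he_z=o(1)$. Among the points where \eqref{eq:jet} holds there is
one at which position, normal and phase are asymptotically those of the nearby
half-hyperplane. Thus $F_z$ also agrees with $D_y$ up to the stated error, and
$s_z$ is the phase of that half-hyperplane. If a void node is active, then
$|D_y(x)|\ge h/3$, because $c_1$ is small, and $F_z$ has the sign of $D_y(x)$.
Summing over the active nodes proves (c), and with it the rest of (a).
\end{proof}

Near the bad nodes we make zero a regular value by a perturbation. Let $Y$ be the
union of the open balls of radius $2h$ about them. Let $\chi=1$ on $Y$, let $\chi$
be supported within $3h$ of the bad nodes, and let $|D^j\chi|\le Ch^{-j}$ for
$j\le2$. Put
\[
 \tilde F=F+h\chi\Big(\alpha_0+\sum_{i=1}^{n+1}
 \alpha_i\sin\frac{x_i}h+\alpha_i'\cos\frac{x_i}h\Big),
\]
with parameters in a small cube that depends only on $n$. Outside $Y$,
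Lemma~\ref{lem:glue}(a) gives $|\nabla\tilde F|\ge1/4$ on $\{\tilde F=0\}$. In $Y$,
almost every parameter makes zero a regular value by Sard's theorem, and the
coarea formula gives
\[
 \int\!\!\int_{Y\cap\{\tilde F=0\}}1+|\nabla\tilde F|^{-2}\,d\Ha^n\,d\alpha_0
 \le\frac1h\int_Y|\nabla\tilde F|+|\nabla\tilde F|^{-1}\,dx .
\]
As a function of the remaining parameters, $\nabla\tilde F(x)$ has a bounded
probability density, and $|\xi|^{-1}$ is locally integrable in $\R^{n+1}$. The mean
of the right-hand side is therefore at most $C|Y|/h$. So for some choice of
parameters, $M_\eps=\{\tilde F=0\}$ is a smooth closed embedded hypersurface with
\begin{equation}\label{eq:sard}
 \int_{M_\eps\cap Y}h^{-2}+|A_\eps|^2\le CNh^{n-2}.
\end{equation}
We orient it by $\nabla\tilde F$. Outside $Y$ it has curvature at most $C/h$, and
area at most $Ch^n$ in each ball of radius $h$.

\subsubsection{Phase field recovery and energy estimates}

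Let $Z$ be the union of the balls $B_{4h}(z)$ over all bad and crease nodes. On
$M_\eps\sm Z$, Lemma~\ref{lem:glue}(b) provides a locally constant sign $s(x)$,
which we take to be $+1$ on the faces. Define
\[
 v_\eps(x)=p_{s(x)}\big(\dist(x,Z)/\eps\big)\ \text{ on }M_\eps\sm Z,\qquad
 v_\eps=0\ \text{ on }M_\eps\cap Z .
\]

\emph{Convergence.} We claim that for bounded continuous $\psi$
\begin{equation}\label{eq:conv}
 \limsup_{\eps\to0}\Big|\int\psi\,d(V_\eps-V')\Big|\le C\kappa\sup|\psi| .
\end{equation}
Write the integral as the sum of $\Delta_z=\int\phi_z\psi\,d(V_\eps-V')$.

There are $O(h^{1-n})$ nodes within $T_0\eps+5h$ of a bad or crease node, by
\eqref{eq:count} and the density of $\beta$ on $K$. They carry area $O(h)$ of
$M_\eps$. They carry $\mu$-measure at most $\kappa+o(1)$, since each of them has a
regular ball, lies in some $B_{5r_i}(x_i)$, or has $d<T_1h$. The other inner and
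face nodes carry $\mu$-measure and area at most $C\kappa$, by \eqref{eq:cost}.

For the remaining void nodes, $M_\eps$ misses the support of $\phi_z$. At
$\mu'$-almost every point no void node is active once $h$ is small, so their total
contribution vanishes.

For the remaining sheet nodes, $h^{-n}|\Delta_z|$ is bounded and
$\mu'(B_{2h}(z))\ge c_1h^n$. Thus the sum of their $|\Delta_z|$ is at most
$C\int\max_{|z-x|\le2h}h^{-n}|\Delta_z|\,d\mu'(x)$, the maximum being over these
nodes. At $\mu'$-almost every $x$, both $V$ and $V'$ blow up to the tangent plane
with phase $v(x)$, and $he_z\to0$ for the nodes within $O(h)$ of $x$. By
\eqref{eq:jet}, $V_\eps$ has the same blow-up on the support of $\phi_z$. Dominated
convergence now proves \eqref{eq:conv}.

\emph{Bending energy.} H\"older's inequality and the continuity of $S$ give
$\sum h^ne_z^2\le C\gamma^2+o(1)$, the sum being over the sheet nodes. The faces
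are flat and have area at most $C\kappa$. By \eqref{eq:curv},
\begin{equation}\label{eq:L2}
 \limsup_{\eps\to0}\int_{M_\eps\sm Z}|A_\eps-S|^2\le C\gamma^2+C_\gamma\kappa .
\end{equation}
Convexity and growth of $W$ imply
\begin{equation}\label{eq:Wlip}
 |W(v,A)-W(v,A')|\le C(1+|A|+|A'|)|A-A'| .
\end{equation}
Recall that $v_\eps=0$ in $Z$. Applying \eqref{eq:conv} to $v^2W(v,S)$ and to
$|S|^2$, we obtain, for $\kappa$ small in terms of $\gamma$,
\[
 \limsup_{\eps\to0}\int_{M_\eps}v_\eps^2W(v_\eps,A_\eps)\le\int W\,dV'+C\gamma .
\]

\emph{Line energy.} Let $M^1$ be the part of $M_\eps$ within $T_0\eps+4h$ of a bad
node. Let $M^2$ be the part of $M_\eps\sm M^1$ within $T\eps/2$ of $K'$. On the
rest $v_\eps=\pm1$, and $\F_\eps$ is $O(\eps)$ by \eqref{eq:L2}. By
\eqref{eq:count} and \eqref{eq:sard},
\[
 \F_\eps(M^1)\le C_\gamma N\eps^{n-1}\le C_\gamma\kappa+o(1).
\]

Near $y\in K'$, Lemma~\ref{lem:glue}(c) shows that the magnified $M^2$ is a
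$C^2$-small graph over part of the rounded wedge. Let $u\eps$ be the distance from
the tube of radius $t_y$ about the edge. By $(*)$ and the definition of crease
nodes, on $M^2$ we have
\[
 \min(u-4R\delta,T_0)\le\min(\dist(\cdot,Z)/\eps,T_0)\le u .
\]
In particular $v_\eps=0$ on the curved part. Per unit measure of the edge, that
part costs at most
\[
 \frac{\eps\theta}\rho+\frac{\Phi(0)}\eps(\theta\rho+2h)
 =\hat\sigma\theta+2\delta\Phi(0).
\]
By \eqref{eq:profile}, the two flat parts cost at most
$\sigma_{v_1}+\sigma_{v_2}+2\gamma$.

To add up these local estimates, let $\zeta\ge0$ be continuous and supported in
$[0,1]$ with $\int_{\R^{n-1}}\zeta(|\xi|)\,d\xi=1$. Let $Q_y$ be the orthogonal
projection onto the direction of the edge at $y$. Put
$k_y(x)=\eps^{1-n}\zeta(|Q_y(x-y)|/\eps)$ for $|x-y|\le T\eps$, and $k_y(x)=0$
otherwise. The preceding paragraph and $(*)$ give, uniformly in $y\in K'$ and
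$x\in M^2$,
\[
 \int_{M^2}k_y\,d\F_\eps\le c(y)+C\gamma+o(1),\qquad
 \int_{K'}k_y(x)\,d\Ha^{n-1}(y)=1+o(1).
\]
By Fubini's theorem,
$\limsup\F_\eps(M^2)\le\int_{J'}c\,d\Ha^{n-1}+C\gamma$.

Altogether $\limsup\E_\eps(V_\eps)\le\E'+C\gamma$ if $\kappa$ is small in terms of
$\gamma$. In view of \eqref{eq:conv}, a diagonal sequence with $\gamma,\kappa\to0$
converges to $V'$ and satisfies \eqref{eq:goal}.

\subsubsection{The constraints}

We now have $V_\eps\to V$ with $|v_\eps|\le1$ and
$\limsup\E_\eps(V_\eps)\le\E(V)$. Let $V^{\pm1}$ be the two phases of $V$; both
have positive mass because $|m|<1$. We claim that their first variations are
linearly independent.

Suppose that $a_1\delta V^{1}+a_{-1}\delta V^{-1}=0$ non-trivially. Testing with
the vector field $x$ shows that $a_1a_{-1}<0$. By \eqref{eq:firstvar}, the singular
part of the relation reads $a_{v_1}c_1+a_{v_2}c_2=0$ on $J$, where $c_1,c_2$ are
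the conormals. If $v_1=v_2$, this forces $\nu_1=\nu_2$, and if $v_1\ne v_2$, it
forces a cusp. So $J$ is a null set. The absolutely continuous part gives $H=0$.
Hence $\delta V^1=0$, which is impossible by the test with $x$.

Thus there are $X_1,X_2\in C_c^\infty(\R^{n+1};\R^{n+1})$ such that the area and
the phase integral of the image of $V$ under $\mathrm{id}+t_1X_1+t_2X_2$ have
invertible differential at $t=0$. The corresponding functions of $t$ for $V_\eps$
converge in $C^1$ near $0$. Hence there are $t_\eps\to0$ for which the images of
$V_\eps$ satisfy \eqref{eq:constr}. These diffeomorphisms change area elements and
tangential gradients by factors $1+o(1)$, and they change $A_\eps$ by
$o(1)(1+|A_\eps|)$. By \eqref{eq:Wlip} the energy changes by $o(1)$. Together with
(ii), this proves (iii).

With a third vector field, the same argument fixes the volume
$\frac1{n+1}\int x\cdot\nu\,dV$ in the situation described after
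Theorem~\ref{thm}.

\subsection{A membrane without recovery sequence}

Let $n=2$. In spherical coordinates with polar angle $\varsigma$, consider the
radial graph
\[
 |x|=1+f,\qquad f=\tfrac12\sin^3\varsigma\,\cos\tfrac\varphi2,\qquad
 0<\varsigma<\pi,\quad\varphi\in\R/4\pi\mathbb Z,
\]
with the outward normal and phase $+1$. It covers the sphere twice, has bounded
curvature, and crosses itself along one meridian, which joins two branch points at
the poles. Cutting off near the poles shows that \eqref{eq:stokes} holds with
$b=0$. Add a round sphere of phase $-1$ far above it. A suitable radius and a
dilation achieve \eqref{eq:constr}. The resulting $V\in\C$ has $\Theta^*\le2$ and no
cusps. For $|t|<t_0$ with $t_0$ small, the plane $\{x_3=t\}$ meets it, at points
where $|\nu_3|<1/4$, in one closed curve $\ell_t$. This curve has exactly one
double point, which is transversal.

Suppose that $V_\eps\to V$ and $\E_\eps(V_\eps)\to\E(V)$ along a sequence. By
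\eqref{eq:bulk}, $\F_\eps(M_\eps)\to0$. In the slab $\{|x_3|<t_0\}$, let $N_\eps$ be
the part of $M_\eps$ where $|v_\eps|\le1/2$ or $|\nu_3|\ge1/2$. Its area tends to
zero. By \eqref{eq:young} and H\"older's inequality, $\int_{N_\eps}|A_\eps|\to0$,
while $A_\eps$ is bounded in $L^2$ on the rest.

For almost every $t$, the slice $\ell_{\eps,t}=M_\eps\cap\{x_3=t\}$ is a system of
closed immersed curves with curvature at most $|A_\eps|/|Pe_3|$. The winding number
functions of $M_\eps$ converge in $L^1$. So along a subsequence,
$\ell_{\eps,t}\to\ell_t$ as currents for almost every $t$. The lengths are lower
semicontinuous, and by the coarea formula their integrals over $t$ converge. Hence
the lengths converge in $L^1(-t_0,t_0)$.

By the coarea formula and Fatou's lemma we can therefore fix $t$ and a further
subsequence with two properties. The slices converge to $\ell_t$ as currents and in
length. Their curvature is the sum of a function that tends to zero in $L^1$ and a
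function bounded in $L^2$.

Each component has total curvature at least $2\pi$, so its length is bounded
below. The unit tangents vary by at most $o(1)+C\sqrt l$ on arcs of length $l$.
Thus a subsequence of the slices converges in $C^1$ to finitely many closed
$C^1$ curves. These have the same current and the same length as $\ell_t$, so they
traverse it exactly once, and they pass straight through its double point.
Consequently, for small $\eps$, the slice $\ell_{\eps,t}$ has exactly one double
point, and it is transversal.

This contradicts a classical parity argument, see \cite{Wh}. The compact immersed
surface $M_\eps\cap\{x_3\ge t\}$ is self-transverse near its boundary, and a small
interior perturbation makes it self-transverse everywhere. The unordered pairs of
distinct points with the same image then form a compact one-dimensional manifold
with exactly one boundary point, which is impossible. Together with (ii), this
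proves (iv).

Adding the unit sphere with its inward normal turns the branched surface into the
boundary of the set $\{|x|<1-|f|\}\cup\{1<|x|<1+|f|\}$. The slices then have three
transversal pairs, and the same proof applies. So (iii) does not extend to all
boundaries of sets either. \qed

\begin{thebibliography}{99}\small
\bibitem{Al} W.~K. Allard. On the first variation of a varifold.
 \emph{Ann. of Math.} 95 (1972).
\bibitem{Am} L. Ambrosio. Metric space valued functions of bounded variation.
 \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1990).
\bibitem{AFM} L. Ambrosio, L. Faina, R. March. Variational approximation of a
 second order free discontinuity problem in computer vision.
 \emph{SIAM J. Math. Anal.} 32 (2001).
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara. \emph{Functions of Bounded
 Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
\bibitem{BBC} F. Bethuel, H. Brezis, J.-M. Coron. Relaxed energies for harmonic
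 maps. In \emph{Variational Methods}, Birkh\"auser, 1990.
\bibitem{BLS} K. Brazda, L. Lussardi, U. Stefanelli. Existence of varifold
 minimizers for the multiphase Canham--Helfrich functional. arXiv:1912.02614.
\bibitem{Ch} A. Chambolle. An approximation result for special functions with
 bounded deformation. \emph{J. Math. Pures Appl.} 83 (2004).
\bibitem{H11} M. Helmers. Snapping elastic curves as a one-dimensional analogue of
 two-component lipid bilayers. arXiv:1603.00756.
\bibitem{H13} M. Helmers. Kinks in two-phase lipid bilayer membranes.
 arXiv:1603.02721.
\bibitem{H15} M. Helmers. Convergence of an approximation for rotationally
 symmetric two-phase lipid bilayer membranes. arXiv:1603.05231.
\bibitem{Hu} J.~E. Hutchinson. Second fundamental form for varifolds and the
 existence of surfaces minimising curvature.
 \emph{Indiana Univ. Math. J.} 35 (1986).
\bibitem{JL} F. J\"ulicher, R. Lipowsky. Shape transformations of vesicles with
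 intramembrane domains. \emph{Phys. Rev. E} 53 (1996).
\bibitem{LMO} B. Lledos, R. Marziani, H. Olbermann. Interacting phase fields
 yielding phase separation on surfaces. arXiv:2406.15300.
\bibitem{Ma} C. Mantegazza. Curvature varifolds with boundary.
 \emph{J. Differential Geom.} 43 (1996).
\bibitem{MM} L. Modica, S. Mortola. Un esempio di $\Gamma^-$-convergenza.
 \emph{Boll. Un. Mat. Ital. B} 14 (1977).
\bibitem{OR} H. Olbermann, M. R\"oger. Phase separation on varying surfaces and
 convergence of diffuse interface approximations. arXiv:2307.01865.
\bibitem{Si} L. Simon. \emph{Lectures on Geometric Measure Theory}. Australian
 National University, 1983.
\bibitem{To} P. Topping. Relating diameter and mean curvature for submanifolds of
 Euclidean space. \emph{Comment. Math. Helv.} 83 (2008).
\bibitem{Wh} H. Whitney. The singularities of a smooth $n$-manifold in
 $(2n-1)$-space. \emph{Ann. of Math.} 45 (1944).
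\end{thebibliography}

\end{document}
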